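\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}

\title{Generic singularities of integral surfaces of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A frontal surface and all its parallels are projections of one integral mapping to a contact manifold. Givental conjectured in 1986 that the only generic singularity of an isotropic, or integral, surface in the Lagrangian dimension is the open Whitney umbrella. This is known for mappings of corank at most one. In this paper we treat all $C^\infty$ mappings, with no assumption on the corank. We show that every isotropic mapping of a closed surface to a symplectic manifold of dimension at least $6$ is a $C^\infty$ limit of isotropic embeddings. The bound $6$ is sharp. In dimension $4$ we show that a generic isotropic mapping has only finitely many singular points. We prove Givental's conjecture in the $C^3$ topology, and in the $C^\infty$ topology for mappings whose $3$-jet is nowhere constant. The same results hold for integral mappings to contact manifolds.
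\end{abstract}

\section{Introduction}

A frontal surface in $\R^3$ is a mapping $F$ of a surface together with a unit normal field $\nu$. The pair $(F,\nu)$ is an integral mapping to the contact manifold $\R^3\times S^2$, and the passage to a parallel $F+r\nu$ is a contact transformation. Thus a frontal has singular points of two kinds. Some are created by the projection to $\R^3$, and are described by Legendre singularity theory \cite{Arnold}. The others are singular points of $(F,\nu)$ itself, and are shared by all the parallels.

Ishikawa \cite{I21} classifies the generic singularities of parallels to tangent developable surfaces in $\R^3$ and $\R^4$. The folded umbrella in his list for $\R^3$ is of the second kind, and its lift is the \emph{open Whitney umbrella}. The classification is possible because a frontal curve is given by free data, a speed and a direction, to which the transversality theorem applies. A general frontal surface has no such description. Its lift solves a quadratic differential equation, which degenerates completely where the differential of the lift vanishes.

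So one has to ask which singularities of the second kind are generic among \emph{all} frontal surfaces. Givental \cite{Givental} showed that the isotropic mappings of a surface to a symplectic $4$-manifold with only open Whitney umbrellas form an open set, and conjectured that this set is dense. Ishikawa \cite{I92,I96} proved the density among mappings of corank at most one. The stability theories of integral mappings \cite{I05} and of frontals \cite{MNO} are developed under the same restriction. The $h$-principle \cite{Gromov} gives approximations only in the $C^0$ sense. Without a corank assumption, as far as we know, it was not known that the singular set can be made finite by a $C^\infty$ small perturbation.

In this paper we prove that it can (Theorem \ref{finite-sing}). If the target has dimension at least $6$ in the symplectic case, or $7$ in the contact case, we remove all singular points. This gives the sharp analogue of Whitney's embedding theorem for integral surfaces (Theorem \ref{embedding}). In the Lagrangian dimension we prove Givental's conjecture in the $C^3$ topology, and in the $C^\infty$ topology when the $3$-jet is nowhere constant (Theorem \ref{givental}). We do not prove the whole conjecture in the $C^\infty$ topology. What remains is a local question on algebraically isolated singular points of order at least four.

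The proofs have an analytic part and an algebraic part. The analytic part shows that mappings of finite multiplicity are dense. The difficulty is that an arbitrarily small flat term changes the space of solutions of the linearized equation, so that formal deformations cannot in general be realized. We remove such terms by a gluing theorem along curves where the differential nearly vanishes. The algebraic part simplifies a germ of finite multiplicity by deformations which fix a Lagrangian projection. Their existence comes from comparing the rank of a Brieskorn lattice with the colength of an integrally closed ideal.

In \S\ref{framework} we fix the framework, and in \S\ref{results} we formulate the results. In \S\ref{correction} we correct small errors where the differential does not vanish, and in \S\ref{joining} we prove the gluing theorem. In \S\ref{finite} we approximate by finite mappings. In \S\ref{algebra} we study finite germs and prove the main theorems.

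\medskip
Manifolds and mappings are of class $C^\infty$, and $n\geq 2$ throughout.

\section{Integral mappings of surfaces}\label{framework}

Let $M$ be a contact manifold of dimension $2n+1$ or a symplectic manifold of dimension $2n$. A mapping $f$ of a surface to $M$ is \emph{integral} if it is tangent to the contact distribution, and \emph{isotropic} if it pulls the symplectic form back to zero. In Darboux coordinates we write
$$
f=(q,p,z),\qquad \theta=dz-\sum_{i=1}^n p_i\,dq_i .
$$
For any mapping $f$ we call $f^*\theta$ its \emph{error}. A linear symplectic change of $(q,p)$ lifts to a polynomial transformation preserving $\theta$, and we use such changes freely.

An isotropic mapping of a disc lifts to an integral one. All our modifications are supported in discs, except that of Lemma \ref{filling}, where we treat both cases. So we give the proofs for integral mappings.

\begin{Def}
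The \emph{order} of $f$ at a point is the least $m\geq1$ such that some $m$-th derivative of $(q,p)$ is non-zero there. If there is no such $m$, the point is \emph{flat}. Centre the coordinates at the point and at its image, and put $\OO=\R[[x,y]]$. We say that $f$ is \emph{finite} at the point if the Taylor series of $q,p$ generate an ideal $\II\subset\OO$ of finite codimension. A singular (non-immersive) point is \emph{algebraically isolated} if the $2\times2$ minors of $d(q,p)$ generate an ideal of finite codimension.
\end{Def}

Order one means corank at most one. On a compact set, finiteness at all points is an open condition in the $C^\infty$ topology. So is the condition that all singular points be algebraically isolated, and this implies that they are finite in number.

\begin{Ex}
For any two plane curves, $(x,y)\mapsto(\gamma_1(x),\gamma_2(y))$ is isotropic in $\R^2\times\R^2$. So the set of points of corank two can be the product of any two closed subsets of $\R$.
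\end{Ex}

For $n=2$, an \emph{open Whitney umbrella} is a germ which is equivalent, under a diffeomorphism of the source and a contactomorphism of the target, to
$$
(q_1,q_2,p_1,p_2,z)=\left(x,\ \tfrac12y^2,\ \tfrac13y^3,\ xy,\ \tfrac13xy^3\right).
$$
It is finite and algebraically isolated. We use the following known facts.

\begin{Th}[\cite{Givental,I92,I96,I05}]\label{known}
Let $n=2$. Open Whitney umbrellas persist under small integral perturbations, and having no other singular points on a compact set is an open condition. Let $f$ be integral on a rectangle with $q_1=y$. Then $f$ is determined by $(q_2,p_2)$ and by the values of $z$ on a line $x=\mathrm{const}$, and for generic $(q_2,p_2)$ it has only open Whitney umbrellas.
\end{Th}

The following choice of coordinates is used twice. Recall that a subideal is a \emph{reduction} of an ideal if the two have the same integral closure.

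\begin{Lem}\label{coordinates}
At a non-flat point write $\II=P\II'$, where $P$ is the greatest common divisor of the components. There are linear symplectic coordinates such that $q_1$ is a general linear combination of the components and $(q_1/P,q_2/P)$ is a reduction of $\II'$. In particular $P=\gcd(q_1,q_2)$.
\end{Lem}

\begin{proof}
This is clear if $\II'=\OO$. Otherwise the generators of $\II'$ map the exceptional divisor of its blow-up onto a curve in $\C P^{2n-1}$. Two linear forms give a reduction if they have no common zero on this curve \cite{HS}. A general real form $q_1$ has finitely many zeros on it, and none of them is the Hamiltonian direction of $q_1$. Hence a general form $q_2$ which Poisson commutes with $q_1$ vanishes at none of them.
\end{proof}

\section{Generic singularities of integral surfaces}\label{results}

Let $N$ be a closed surface. Denote by $C^\infty_I(N,M)$ the space of all integral, respectively isotropic, mappings $N\to M$, with the $C^\infty$ topology.

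\begin{Th}\label{embedding}
{\rm (Embedding theorem.)} If $n\geq3$, then the embeddings form an open dense subset of $C^\infty_I(N,M)$.
\end{Th}

This fails for $n=2$, since open Whitney umbrellas cannot be removed. In that case we have

\begin{Th}\label{finite-sing}
{\rm (Finiteness of the singular set.)} Let $n=2$.

{\rm (1)} The mappings with only algebraically isolated singular points form an open dense subset of $C^\infty_I(N,M)$. In particular a generic mapping is an immersion outside a finite set.

{\rm (2)} Among them, those for which each singular point is an open Whitney umbrella or has order at least $4$ are dense.
\end{Th}

\begin{Th}\label{givental}
{\rm (On Givental's conjecture.)} Let $n=2$ and $f\in C^\infty_I(N,M)$.

{\rm (1)} If $f$ has order at most $3$ at every point, then it is a $C^\infty$ limit of mappings in $C^\infty_I(N,M)$ with only open Whitney umbrellas.

{\rm (2)} Without any assumption, $f$ is a $C^3$ limit of such mappings.
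\end{Th}

Taking for $M$ the unit tangent bundle of a Euclidean space, we obtain

\begin{Cor}
Let $F:N\to\R^k$ have a unit normal field $\nu$. The pair $(F,\nu)$ is a $C^\infty$ limit of pairs $(F',\nu')$ of the same kind with the following property. If $k=3$, then $F'$ and all its parallels $F'+r\nu'$ are fronts outside one finite subset of $N$. If $k\geq4$, then $(F',\nu')$ is an embedding.
\end{Cor}

All three theorems rest on the following one, which is proved in \S\ref{finite}.

\begin{Th}\label{finite-dense}
For every $n\geq2$, the mappings which are finite at every point form an open dense subset of $C^\infty_I(N,M)$.
\end{Th}

\section{Correction of small errors}\label{correction}

We keep track of estimates in the language of asymptotic numbers \cite{LR}. All data depend on an index in $\mathbf N$, which we omit. Assertions are meant to hold for a set of indices in a fixed free ultrafilter. A \emph{scale} is a sequence of positive numbers $\delta\to0$.

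\begin{Def}
A number is \emph{appreciable} if its absolute value is at least $\delta^C$ for some $C$, and \emph{long} if it is at least $\delta^c$ for every $c>0$. These words apply to intervals and neighbourhoods through their widths. A function is
\begin{itemize}
\item \emph{negligible} if each $C^k$ norm is at most $\delta^C$ for every $C$;
\item \emph{moderate} if each $C^k$ norm is at most $\delta^{-C}$ for some $C=C(k)$;
\item \emph{mild} if each $C^k$ norm is at most $\delta^{-c}$ for every $c>0$.
\end{itemize}
Two mappings are \emph{close} if their difference is negligible. When there are several scales we write $\ep$-negligible, and so on.
\end{Def}

Domains have moderate size, and coordinate changes are moderate together with their inverses. The moderate numbers modulo the negligible ones form a real closed field $\mathcal R$ \cite{LR}. We use four elementary principles.

\medskip\noindent
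(A1) A statement proved for all sequences holds uniformly over any family of points, boxes or annuli whose data obey uniform bounds. Indeed, apply it to the worst member for each index.

\smallskip\noindent
(A2) If for each $k$ a problem is solved by a perturbation of $C^k$ norm at most $\delta^k$, then it is solved by a negligible one: let $k$ grow slowly with the index. Likewise, a sequence tending to $0$ in $C^\infty$ is negligible for some scale.

\smallskip\noindent
(A3) Finitely many negligible functions remain negligible for $\delta'=\delta^{C}$ if $C\to\infty$ slowly enough. Then $\delta$-moderate functions are $\delta'$-mild, and $\delta'$-negligible functions are $\delta$-negligible. We call this \emph{refining the scale}.

\smallskip\noindent
(A4) By the interpolation inequalities, a moderate function with negligible supremum on an appreciable interval is negligible. If $g$ is mild on a long interval and $\sup|g|$ is appreciable, then $|g'|\leq\delta^{-o(1)}\sup|g|$. Hence $|g|\geq\frac12\sup|g|$ on a long subinterval.

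\begin{Lem}\label{quadric}
Let $A,B:[-3,3]\to\R^2$ and $r:[-3,3]\to\R$ be negligible, with $r$ supported in $[-1,1]$. There are negligible $s,t:[-3,3]\to\R^2$, vanishing near $\pm3$, such that $(A+s)\cdot(B+t)=A\cdot B+r$.
\end{Lem}

\begin{proof}
Fix $k$ and put $\eta=\delta^{k+1}$. By (A2) it suffices to find $s,t$ of $C^k$ norm $O(\eta)$. The equation is linear in $t$:
\begin{equation}\label{lin}
(A+s)\cdot t=r-s\cdot B .
\end{equation}
On $[-3,-1]$ we take $s_2=t_2=0$. We seek $s_1$, zero near $-3$ and equal to $\eta$ on $[-2,-1]$, such that $t_1=-s_1B_1/(A_1+s_1)$ has $C^k$ norm $O(\eta)$. Here $t_1=0$ off the support of $s_1$.

Put $w=(A_1,B_1)$. If $w=0$ on $[-3,-5/2]$, let $s_1$ rise to $\eta$ inside that interval. Otherwise choose $y_*\in(-3,-5/2)$ with $w(y_*)\neq0$, and put $\rho=y-y_*$. Let $\rho=d$ be the last point of $[y_*,-1]$ at which $|w|\geq\eta\rho^k$. Then $d>0$ and $d\to0$. For $\rho\geq d$ we have $|w|\leq\eta\rho^k$ and $|w^{(k)}|\leq\eta$. Interpolation on $[\rho,2\rho]$ gives
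$$
|w^{(j)}|=O(\eta\rho^{k-j})\qquad(j\leq k,\ d\leq\rho\leq1/2).
$$
The problem is unchanged if we exchange $(A_1,s_1)$ with $(B_1,t_1)$, or change all four signs. As $|w|=\eta d^k$ at $\rho=d$, we may therefore assume $A_1\geq\eta d^k/2$ for $d\leq\rho\leq(1+c)d$, with $c=c(k)>0$. Let $s_1$ rise from $0$ to $2\eta\rho^k$ on this interval, equal $2\eta\rho^k$ up to $\rho=1/4$, and pass to $\eta$ by $\rho=1/2$. On this part of its support $A_1+s_1$ is bounded below by a constant times $\eta\rho^k$. Hence $t_1^{(j)}=O(\eta\rho^{k-j})$, as required.

Continue $s_1$ by $\eta$ on $[-1,0]$, and cut it off in $[0,1]$. Construct $s_2$ symmetrically from the right end. On $[-2,2]$ we have $|A+s|\geq\eta/2$, so
$t=(r-s\cdot B)(A+s)/|A+s|^2$
is a negligible solution of (\ref{lin}). Combine the solutions by a partition of unity on $\pm[1,2]$.
\end{proof}

The next proof uses rapid oscillations in the manner of Nash \cite{Nash}.

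\begin{Lem}\label{correct}
Let $f$ be a moderate mapping, not necessarily integral, and $\alpha$ a negligible $1$-form with compact support. Suppose that $d(q,p)$ is appreciable on an appreciable neighbourhood $V$ of the support. Then there is $f'$ close to $f$, equal to $f$ outside $V$, with $f'^*\theta=f^*\theta+\alpha$.
\end{Lem}

\begin{proof}
Split $\alpha$ by a partition of unity into pieces supported in discs of radius $\delta^C$, with $C$ large. The discs fall into a bounded number of families, each consisting of well separated discs. We treat the families one after another, so by (A1) it suffices to treat one disc.

Near it some component of $(q,p)$, say $q_1$, has an appreciable and almost constant differential. So there are coordinates on a square $[-3,3]^2\subset V$ in which $q_1=cy+\mathrm{const}$, with $c$ appreciable, and $\alpha$ is supported in $[-1,1]^2$. By (A3) we may assume that $f$ is mild.

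Take bump functions $\chi_1(x),\chi_2(x)$ with disjoint supports in $(-1,1)$. Put $\varphi_j=\chi_j\sin(x/\delta)$ and $\psi_j=c_j\chi_j\cos(x/\delta)$, with $c_j$ chosen so that $\int\psi_j\varphi_j'\,dx=1$. Set
$$
q_2'=q_2+\sum_j s_j(y)\varphi_j(x),\qquad p_2'=p_2+\sum_j t_j(y)\psi_j(x).
$$
This changes $\int p_2\,\pa_xq_2\,dx$ by $(A+s)\cdot(B+t)-A\cdot B$, where
$$
A_j=\int\psi_j\,\pa_xq_2\,dx,\qquad B_j=\int p_2\,\varphi_j'\,dx .
$$
These are negligible by integration by parts. By Lemma \ref{quadric} we can make the change equal to $-\int\alpha(\pa_x)\,dx$. Then the equation
$$
\pa_x(z'-z)=\alpha(\pa_x)+p_2'\,\pa_xq_2'-p_2\,\pa_xq_2
$$
has a negligible solution with compact support. This settles the $dx$-component. The $dy$-component is settled by changing $p_1$, since $dq_1=c\,dy$.
\end{proof}

On a non-compact surface we use the Whitney $C^\infty$ topology. To achieve a condition which is open on compact sets, it is enough to achieve it near each point by arbitrarily small compactly supported perturbations, on a neighbourhood which serves for all nearby mappings. One then runs through a locally finite cover, as in \cite{Hirsch}.

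\begin{Prop}\label{order-one}
An integral mapping of order one on any surface is a Whitney limit of integral immersions if $n\geq3$, and of integral mappings with only open Whitney umbrellas if $n=2$.
\end{Prop}

\begin{proof}
Locally we may assume $q_1=y$. The functions $q_i,p_i$ with $i\geq2$ are then free, and $z,p_1$ are found by integration. A singular point satisfies the $2n-2$ equations $\pa_xq_i=\pa_xp_i=0$, $i\geq2$. For $n\geq3$ there is generically no such point. For $n=2$ use Theorem \ref{known}. Cut the local perturbation off, and remove the resulting error by (A2) and Lemma \ref{correct}.
\end{proof}

\section{Joining integral mappings along edges}\label{joining}

Let $f$ and $g$ be close integral mappings on a rectangle. We say that $f$ \emph{can be joined} to $g$ if there is an integral mapping close to both, equal to $f$ near the left side and to $g$ near the right side. It suffices to do this over an appreciable subinterval. We allow the rectangle to be narrowed slightly in the $y$-direction, a bounded number of times. Where $d(q,p)$ is appreciable, we can join by interpolating linearly and applying Lemma \ref{correct}. In this section we deal with the curves on which it is not.

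\begin{Def}
Let $G$ be a moderate vector function. Its \emph{asymptotic order} at a point is the least $m\geq1$ such that some $m$-th derivative is appreciable. An \emph{edge of order} $m\geq2$ of $G$ is the graph of a moderate function of $x$, over an appreciable interval, along which the derivatives of $G$ of orders $1,\dots,m-1$ are negligible and $\pa_y^mG_j$ is appreciable for one fixed $j$.
\end{Def}

In a thin appreciable neighbourhood of an edge, $\pa_yG_j$ is appreciable at every appreciable distance from the edge.

Suppose that $q-\mathrm{const}$ is divisible by $y^m$ and that $q_1=\mathrm{const}+cy^m$, with $c$ an appreciable constant. Take any $p_2,\dots,p_n$, and any initial value $z(x_0,y)$ which is constant modulo $y^m$. Then
\begin{equation}\label{standard}
z=z(x_0,y)+\int_{x_0}^x\sum_{i\geq2}p_i\,\pa_xq_i\,dx,\qquad
p_1=\frac{\pa_yz-\sum_{i\geq2}p_i\,\pa_yq_i}{mcy^{m-1}}
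\end{equation}
defines a smooth integral mapping. We call it \emph{standard}.

\begin{Lem}\label{make-standard}
Let $f$ be moderate with negligible error, and let $q$ have an edge. On an appreciable neighbourhood of the edge, $f$ is close to an integral mapping which is standard in suitable coordinates $(x,y)$.
\end{Lem}

\begin{proof}
Take the edge as $y=0$, let $m$ be its order, and renumber so that $\pa_y^mq_1$ is appreciable. Subtract from $q$ the negligible function
$\sum_{j<m}y^j\pa_y^jq(x,0)/j!-q(x_0,0)$,
and change $y$ so that $q_1=\mathrm{const}+cy^m$. The terms of degrees $1,\dots,m-1$ of $z(x_0,y)$ are negligible, because the error is. Delete them and apply (\ref{standard}). Both $z$ and $y^{m-1}p_1$ change negligibly, and hence so does $p_1$.
\end{proof}

If $f$ is integral and the subtracted function vanishes for $x$ near $x_0$, then this construction does not change $f$ there.

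A rectangle $I\times[-1,1]$ is \emph{normal of degree} $d\geq2$ if
$$
q_1=\mathrm{const}+c\,(y^d+o(1)),
$$
where $c$ is an appreciable constant and $o(1)$ tends to $0$ in $C^\infty$. Division by the generic polynomial is given by continuous linear operators \cite{Mather}, and the preparation theorem follows from it by the implicit function theorem. So $\pa_yq_1=cVQ$, where $V\to d$ in $C^\infty$ and $Q$ is a monic polynomial of degree $d-1$ in $y$ whose coefficients are bounded in $C^\infty$. Division by $Q$ is linear, and preserves moderate and mild functions.

\begin{Lem}\label{structure}
Let $G$ be moderate on a normal rectangle and have $q_1$ among its components. Over some appreciable subinterval of $I$ there are finitely many edges of $G$, at appreciable distances from each other, such that $dG$ is appreciable at every appreciable distance from them. If $G$ is mild and $I$ is long, the subinterval can be chosen long.
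\end{Lem}

\begin{proof}
Let $R_\beta$ run through the remainders modulo $Q$ of the derivatives of orders $1,\dots,d$ of the components of $G$. Let $a(x)$ be the vector of all coefficients of $Q$ and the $R_\beta$. Consider the number of real roots of $Q$, the multiplicity of the $i$-th root, and the set of those $R_\beta$ which vanish at that root. By quantifier elimination \cite{BCR}, these data are determined, over any real closed field, by the signs of finitely many fixed polynomials in $a$.

Shrink $I$ so that each of these polynomials in $a(x)$ is either negligible or everywhere appreciable. By (A4) the resulting interval is long under the additional hypotheses. The above data over $\mathcal R$ are now independent of $x$. By (A1) the distinct real roots are uniformly appreciably separated, and $Q$ is appreciable at appreciable distance from them.

A root of multiplicity $k$ is a simple root of $\pa_y^{k-1}Q$. So the implicit function theorem represents the $i$-th root by a moderate function $\phi_i(x)$. Along its graph, each derivative of $G$ of order at most $d$ is either negligible or everywhere appreciable. Hence the asymptotic order is a constant $m_i\leq d$ there. Discard the graphs with $m_i=1$. Along the others, differentiating in the direction of the graph shows that only the derivative $\pa_y^{m_i}$, in the coordinates $(x,y-\phi_i(x))$, can be appreciable at order $m_i$. So they are edges.
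\end{proof}

The next lemma gives a solution of the linearized equation which has lower order than $q_1$. It is a counting argument of the same type as Siegel's lemma.

\begin{Lem}\label{count}
Let $q$ be $\delta$-moderate on a normal rectangle of degree $m$. Let $\ep>0$ be $\delta$-negligible, and let $I'\subset I$ be an $\ep$-long interval centred at $0$. There are a $\delta$-negligible and $\ep$-long number $\ell$ with $[-2\ell,2\ell]\subset I'$, and $\ell$-moderate functions $u=(u_1,u_2,0,\dots,0)$ and $e$ on $|x|\leq2\ell$, such that

{\rm (a)} $de-u\cdot dq$ is $\ep$-negligible, and $e(0,y)=0$;

{\rm (b)} $u$ and $e$ are $\ep$-negligible on $|x|\leq\ep$;

{\rm (c)} some derivative of $u_2$ of order between $1$ and $m-1$ is $\ell$-appreciable at a point $(x_1,0)$ with $\ell/2\leq x_1\leq\ell$.
\end{Lem}

\begin{proof}
Fix a large integer $D$ and put $\ell=\ep^{1/\sqrt D}$. We look for
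$$
u_2=\sum_{j=D}^{2mD}x^ju_{2j}(y),\qquad u_1=\sum_{j=D}^{(2m+1)D}x^ju_{1j}(y),
$$
where the $u_{2j}$ are polynomials of degree at most $m-1$. Put $\Theta=du_1\wedge dq_1+du_2\wedge dq_2$. The Taylor coefficient of $x^{j-1}$ in $\Theta$ vanishes if and only if
$$
j\,u_{1j}(y)\,\pa_yq_1(0,y)=G_j(y).
$$
Here $G_j$ depends linearly on the $u_{1i}$ with $i<j$ and the $u_{2i}$ with $i\leq j$. Define $u_{1j}$ recursively by division. The vanishing of the remainder imposes $m-1$ linear conditions on $u_2$ for each $j$. Since
$$
(m-1)(2mD+1)<m\bigl((2m-1)D+1\bigr),
$$
there is a solution $u_2\neq0$. Normalize it by $\max_j\ell^j|u_{2j}|=1$, where $|\cdot|$ is the largest coefficient.

The recursion gives $\|u_{1j}\|_{C^k}\leq K\ell^{-\min(j,2mD)}$. Here and below $K$ is a $\delta$-moderate constant depending on $D$ and $k$. So $u$ has $C^k$ norm at most $K\ell^{-k}$ on $|x|\leq2\ell$, and at most $K\ep^{-k}(\ep/\ell)^D$ on $|x|\leq\ep$. The form $\Theta$ has $C^k$ norms at most $K\ell^{-2mD}$, and vanishes to order $(2m+1)D$ along $x=0$. Its $C^k$ norm on $|x|\leq2\ell$ is therefore at most $K\ell^{D-k}$. Put $e=\int_0^xu\cdot\pa_xq\,dx$. Then $de-u\cdot dq$ is obtained by integrating $\Theta$ in $x$.

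Now let $D\to\infty$ so slowly that $\ell$ is $\delta$-negligible, that $[-2\ell,2\ell]\subset I'$, and that $K\leq\ell^{-o(1)}$ for each fixed $k$. Since $\ell^D=\ep^{\sqrt D}$, we obtain (a) and (b). Finally $u_2(\ell X,y)$ is a polynomial of norm one, of degree less than $m$ in $y$, which vanishes on $X=0$. So one of $\pa_Xu_2$, $\pa_yu_2,\dots,\pa_y^{m-1}u_2$ is bounded below by a positive constant depending only on $D$ at some point $(X,0)$ with $1/2\leq X\leq1$. This gives (c).
\end{proof}

\begin{Prop}\label{join}
Let $f$ and $g$ be close moderate integral mappings.

\smallskip\noindent
{\rm (S$_m$)} Let $q$ have an edge of order $m$ over $I$, and let $I_0\subset I$ be an appreciable interval. After refining the scale, there are points $x_-\leq x_+$ in $I_0$ and an integral mapping $h$ close to $f$ on an appreciable neighbourhood of the edge, such that $h=f$ for $x\leq x_-$ and $h$ is standard for $x\geq x_+$. Either $h$ has order less than $m$ for $x_-\leq x\leq x_+$, or else $x_-=x_+$ can be any point of a subinterval of $I_0$.

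\smallskip\noindent
{\rm (E$_m$)} If $q$ has an edge of order $m$, then $f$ can be joined to $g$ on a thin appreciable neighbourhood of the edge.

\smallskip\noindent
{\rm (R$_m$)} If $(q,p)$ has asymptotic order at most $m$ everywhere on a normal rectangle, of any degree, then $f$ can be joined to $g$ on it.
\end{Prop}

\begin{proof}
Statement (R$_1$) follows from Lemma \ref{correct}. We argue by induction on $m\geq2$, for all scales at once.

\medskip\noindent
\emph{{\rm (R$_{m-1}$)} implies {\rm (S$_m$)}.}
Let $\pa_y^mq_1$ be appreciable along the edge. Move the edge negligibly so that it is the curve $\pa_y^{m-1}q_1=0$, and take this curve as $y=0$. Refine the scale. Then magnify, by the factor $1/\delta$, a square of side $2\delta$ centred on the edge over $I_0$. We obtain a normal rectangle $[-1,1]^2$ of degree $m$.

Let $\ep$ be the maximum, along $y=0$ in this square, of the absolute values of the derivatives of $q$ of orders $1,\dots,m-1$. It is negligible. If $\ep=0$, then Lemma \ref{make-standard} gives the second alternative. Suppose $\ep>0$.

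At the scale $\ep$ the mapping $f$ is mild. By (A4), one of these derivatives has absolute value at least $\ep/2$ on an $\ep$-long interval. Over that interval $q$ has asymptotic order at most $m-1$ at the scale $\ep$. Indeed this holds at points where $y$ is $\ep$-negligible, and elsewhere $\pa_y^{m-1}q_1$ is $\ep$-appreciable. Shrink the interval to an $\ep$-long interval $I'$ on which Lemma \ref{structure} holds for $q$. Translate so that $I'$ is centred at $0$, and take $\ell,u,e$ from Lemma \ref{count}. Put
$$
F=(q,\ p+\eta u,\ z+\eta e),\qquad \eta=\ell^C\ \text{ or }\ 2\ell^C ,
$$
where $C$ is a large constant. By (c), for one of the two choices of $\eta$, the mapping $F$ has asymptotic order at most $m-1$ \emph{at the scale} $\ell$ over an $\ell$-appreciable interval $I_1\subset[\ell/4,\ell]$.

By (a), the error of $F$ is $\ep$-negligible. At the scale $\ep$, apply Lemma \ref{make-standard} along each edge of $q$, combine the results with $F$ by cut-off functions, and remove the remaining error by Lemma \ref{correct}. We get an integral mapping $F'$ on $|x|\leq\ell$ which is $\ep$-close to $F$. By (b), $F'$ is $\ep$-close to $f$ on $0\leq x\leq\ep$. There we join $f$ to $F'$ by (R$_{m-1}$) at the scale $\ep$.

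Next apply the construction of Lemma \ref{make-standard} along $y=0$, over the whole of $I$. Use $x_0=0$, and replace $p_2$ by $p_2+\eta\chi(x/\ell)u_2$, where $\chi$ equals $1$ on $[-1,1]$ and has support in $(-2,2)$. Call the resulting standard mapping $h^s$. Since $\ep$ is $\ell$-negligible, $y=0$ is an edge of $q$ at the scale $\ell$. On $|x|\leq\ell$ the mapping $h^s$ is the one which Lemma \ref{make-standard} assigns to $F$ at that scale. So it is $\ell$-close to $F'$. Over $I_1$ we join $F'$ to $h^s$ by (R$_{m-1}$) at the scale $\ell$.

Altogether we have passed from $f$ through $F'$ to $h^s$. Let $x_-=0$, and let $x_+$ be the right end of $I_1$. Between these points the order is less than $m$: up to $I_1$ this is seen at the scale $\ep$, and over $I_1$ at the scale $\ell$. In the $C^k$ norm, the difference from $f$ is a $\delta$-negligible quantity plus $O(\ell^{C-C(k)})$. Since $C$ is arbitrary, (A2) completes the proof.

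\medskip\noindent
\emph{{\rm (S$_m$)} implies {\rm (E$_m$)}.}
Apply (S$_m$) to $f$ in the left third of the interval, and its mirror image to $g$ in the right third. Over the middle third we now have two close standard mappings. By (A3) we may assume that they are mild in their standard coordinates.

Add $\omega(x)=\eta\chi(x)\sin(x/\delta)$ to $p_2$ in both, where $\chi$ is a mild bump function in the middle third and $\eta=\delta^C$ or $2\delta^C$. Recompute $z$ and $p_1$ by (\ref{standard}), integrating from the left for the first mapping and from the right for the second. The integral $\int\omega\,\pa_xq_2\,dx$ is negligible by integration by parts, so the two new mappings are still close. For one choice of $\eta$, the derivative $\pa_xp_2+\omega'$ is appreciable along the edge over some appreciable interval. There the asymptotic order is one, and we join by Lemma \ref{correct}. By (A2) the total perturbation can be made negligible.

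This join is defined on a neighbourhood which is appreciable for the refined scale. Combine it, by a cut-off function in $y$, with a linear interpolation between $f$ and $g$. Lemma \ref{correct}, at the refined scale, removes the error on the rest of the original neighbourhood.

\medskip\noindent
\emph{{\rm (E$_2$)},\,\dots,\,{\rm (E$_m$)} imply {\rm (R$_m$)}.}
Apply Lemma \ref{structure} to $(q,p)$. Each of its edges has some order $m'\leq m$, and is an edge of $q$ after a linear symplectic change. Join along each edge by (E$_{m'}$), interpolate linearly elsewhere, and apply Lemma \ref{correct}.
\end{proof}

\begin{Rem}\label{shape}
The join constructed for (E$_m$) consists of five pieces along the edge. From left to right these are a transition as in (S$_m$), a standard piece, an interval on which the order is one, a second standard piece, and a second transition. The two transitions can be placed in any two prescribed appreciable intervals at appreciable distance from each other.
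\end{Rem}

\section{Approximation by finite mappings}\label{finite}

We begin with a formal lemma. Write $\{a,b\}=\pa_xa\,\pa_yb-\pa_ya\,\pa_xb$.

\begin{Lem}\label{operator}
Let $q_1\neq0$ and $q_2$ be non-units of $\OO$, with greatest common divisor $\prod P_i^{m_i}$, the $P_i$ being distinct primes. There is a linear differential operator $w\mapsto(u_1,u_2,e)$, with coefficients in $\OO$, such that $de=u_1dq_1+u_2dq_2$ identically. For some polynomial $w$, we have $u_1(0)=u_2(0)=0$ and no $P_i$ divides both $u_1$ and $u_2$.
\end{Lem}

\begin{proof}
Put $J=\{q_1,q_2\}$. If $J=0$, write $B\,dq_2=A\,dq_1$ with $A,B$ coprime, and take $(u_1,u_2,e)=(-Aw,Bw,0)$.

If $J\neq0$, define a derivation $\nabla:\OO\to(J^{-1}\OO)^2$ by $de=\nabla e\cdot(dq_1,dq_2)$. Let $v_i$ be the valuation along $P_i$. For $s\geq1$ we have
$$
\nabla(P_i^sw)=P_i^{s-1}(P_i\nabla w+sw\nabla P_i).
$$
Its least valuation, as $w$ varies, is $s-s_i$, where
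$$
-s_i=\min\{v_i(\nabla x),\ v_i(\nabla y),\ v_i(\nabla P_i)-1\}.
$$
Since $P_i$ divides $q_1$ and $\nabla q_1=(1,0)$, we have $s_i\geq1$. Let $J_0$ be the part of $J$ prime to the $P_i$. Put $e=wJ_0^2\prod P_i^{s_i}$ and $(u_1,u_2)=\nabla e$. This operator has no poles.

In both cases $w\mapsto(u_1,u_2)$ has order at most one and is non-zero modulo each $P_i$. If $w_0$ is prime to $P_i$, the operator cannot kill all of $w_0,xw_0,yw_0$ modulo $P_i$. So a general polynomial $w$ of bounded degree and of order at least two will do.
\end{proof}

\begin{Prop}\label{bounded-order}
An integral mapping of order at most $m$ on any surface is a Whitney limit of integral mappings which are finite at every point.
\end{Prop}

\begin{proof}
The case $m=1$ follows from Proposition \ref{order-one}. Let $m\geq2$. Call a point of order $m$ \emph{bad} if, in centred coordinates, the Taylor series of $(q,p)$ is divisible by the $m$-th power of a series of order one.

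\medskip\noindent
\emph{Step 1. Removing the bad points.}
Near a point of order $m$ choose a rectangle on which $\pa_y^mq_1\neq0$ and the curve $\pa_y^{m-1}q_1=0$ is $y=0$. Let $\Delta(x)$ be the vector of the derivatives of $(q,p)$ of orders $1,\dots,m-1$ at $(x,0)$. The points of order $m$ are the zeros of $\Delta$, and the bad points are its zeros of infinite order. The same description applies to all nearby mappings. So the absence of bad points is open on compact sets, and it suffices to remove those over a compact interval $K$ inside the rectangle.

Let $\delta\to0$. On the $\delta$-neighbourhood of the bad points in $K$, the function $\Delta$ is negligible, so $y=0$ is an edge of $q$ of order $m$. Over each component of this neighbourhood join $f$ to itself as in Remark \ref{shape}. Place the transitions in the two end intervals of length $\delta/2$. These contain no bad point of $K$. Cutting off in $y$ by Lemma \ref{correct}, we get a compactly supported perturbation which is negligible by (A1).

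Now fix the index. Points of order $m$ in the modified part lie on the standard pieces. Consider the left one, which begins at $x_+$; the right one is symmetric. We may assume that the order is less than $m$ at $x=x_+$. The only exception is the second alternative of (S$_m$) with $\Delta=0$ on the whole subinterval, and then that subinterval lies outside $K$.

Add $t\chi(x)y$ to $p_2$, in the standard coordinates, where $\chi$ rises from $0$ to $1$ just to the right of $x_+$. Recompute $z$ and $p_1$ by (\ref{standard}). Cut this perturbation off inside the interval of order one, and also away from $y=0$. For small $t$ the error is removed by Lemma \ref{correct}. If $-t$ is a regular value of $\pa_yp_2(x,0)$, the new function $\pa_yp_2(x,0)+t$ has only simple zeros where $\chi=1$. So no bad point remains over $K$.

After this step $\Delta$ has only zeros of finite order, and the points of order $m$ form a closed discrete set $\Sigma$.

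\medskip\noindent
\emph{Step 2. Making the points of $\Sigma$ finite.}
Let $0\in\Sigma$ be a point at which $f$ is not finite. Choose coordinates as in Lemma \ref{coordinates}, and write $P=\prod P_i^{m_i}$. Since $0$ is not bad, $m_i<m$ for all $i$.

Realize the coefficients of the operator of Lemma \ref{operator} by smooth functions. Apply it to $w\,\chi(x/\delta,y/\delta)$, where $\chi$ is a bump function equal to $1$ near $0$ and supported in the unit disc. Put $u=(u_1,u_2,0,\dots,0)$ and
$$
F=(q,\ p+\delta^Cu,\ z+\delta^Ce).
$$
No $P_i$ divides all components of $(q,p+\delta^Cu)$ at $0$, so $F$ is finite there. Outside the $\delta$-disc $F=f$. On each dyadic annulus of radius about $\rho\leq\delta$, the mapping $F$ is $\rho$-moderate and its error is $\rho$-negligible, uniformly.

Choose the $y$-axis transverse to $P=0$. The real half-branches of $P_i=0$ are Puiseux series $y=\phi(x)$, which we realize by functions smooth for $x\neq0$. For $|x|$ about $\rho$, distinct Puiseux roots, real or not, are at $\rho$-appreciable distances. The partial derivatives of $q$ generate $\prod P_i^{m_i-1}$ times an ideal of finite codimension. Taylor's formula now shows the following, on each annulus and at the scale $\rho$. The half-branches with $m_i\geq2$ are edges of $q$ of order $m_i$, and $dq$ is appreciable at appreciable distance from them.

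Along each of these half-branches apply Lemma \ref{make-standard} to $F$ over overlapping dyadic intervals. On the outermost one, where $F=f$, use $f$ itself. Join consecutive pieces by (E$_{m_i}$). Combine the result with $F$ by cut-off functions, and remove the remaining error by Lemma \ref{correct}, first on the even annuli and then on the odd ones.

By (A1) these corrections are uniformly $\rho$-negligible. So their sum is smooth, is flat at $0$, and tends to $0$ with $\delta$. As $C$ is arbitrary, we obtain arbitrarily small integral perturbations which are finite at $0$. They have order less than $m$ on the punctured disc, since $q$ has asymptotic order $1$ or $m_i$ there.

\medskip\noindent
\emph{Step 3.}
Apply the induction hypothesis on the complement of $\Sigma$. A sufficiently small Whitney perturbation there extends over $\Sigma$ without changing the Taylor series at its points.
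\end{proof}

It remains to remove the flat points. The idea of reparametrizing the symplectic planes independently comes from Allcock's filling of horizontal loops \cite{Allcock}.

\begin{Lem}\label{filling}
Let $U$ be a compact surface with a moderate atlas, including collars $S^1\times[-1,1]$ of its boundary circles $t=-1$. Let $f$ be integral or isotropic on $U$, with $(q,p)$ negligible, and finite on the collars. Then $f$ is close to a mapping of the same kind which equals $f$ near $\pa U$ and has no flat points. If $f$ is an immersion on the collars, the new mapping can be chosen of order at most two.
\end{Lem}

\begin{proof}
Let $(s,t)$ be the coordinates on a collar, and put $\gamma(s)=(q,p)(s,0)$. Since $f$ is finite, $\gamma$ is nowhere flat. After a general linear symplectic change near the identity, $p_1\circ\gamma$ is nowhere flat too. Indeed, by Sard's theorem its critical points are non-degenerate outside the finitely many zeros of $\gamma'$.

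For $t\leq0$ replace $(q,p)(s,t)$ by $(q,p)(s,\psi(t))$. Here $\psi(t)=t$ near $-1$, $\psi'>0$ for $t<0$, and $\psi$ is flat at $0$ with $\psi(0)=0$.

For $t\geq0$ we use the following fixed model. Take two half-discs $\Delta_1,\Delta_2\subset S^1\times(1/2,1]$ whose open diameters lie on the circle $t=1$ and cover it. Take Morse functions $\sigma_i:S^1\times[0,1]\to S^1$, $i=1,2$, equal to $s$ near $t=0$ and without critical points on $t=1$. We require that near $\Delta_i$ the function $\sigma_i$ have a real lift which is positive inside $\Delta_i$ and vanishes on its curved side. Put $v_i=e^{-1/\sigma_i}$ on $\Delta_i$, and $v_i=0$ elsewhere. Then $v=(v_1,v_2)$ has $dv\neq0$ on a fixed strip $T$ along $t=1$. With $\eta=\delta^C$, put
$$
(q_i',p_i')=\bigl(q_i\circ\gamma\circ\sigma_i+\eta v_i,\ \ p_i\circ\gamma\circ\sigma_i\bigr)\qquad(i=1,2),
$$
and let the other pairs be those of $\gamma(s)$. Each pair has rank at most one, so this mapping is isotropic. It is nowhere flat because $p_1'$ is nowhere flat. Extend $z$ from the outer boundary by integrating $p'\,dq'$. The new function $z'$ is close to $z$, because $p$ and $p'$ are negligible. In the isotropic case $z$ may be multivalued on $U$, but only $dz$ and the single-valued difference $z'-z$ are used.

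Extend $v$ to a moderate mapping of the rest of $U$ to $\R^2$, keeping it fixed on the outer half of $T$, so that $dv$ is appreciable. To do so, take any moderate extension. Add to it the composite of a moderate embedding $U\to\R^k$ with a small linear mapping $\R^k\to\R^2$, cut off inside $T$. The condition $dv=0$ has codimension four. So the linear mappings for which $|dv|\leq\tau$ somewhere have relative measure at most $\tau^2$ times a moderate constant, and we can avoid them for some appreciable $\tau$.

On the inner part of $U$ use $(q+\eta(v,0),p,z)$. Its error is negligible and its differential is appreciable. On the outer half of $T$ it is close to $(q',p',z')$. Interpolate there, apply Lemma \ref{correct}, and use (A2).

If $f$ is an immersion on the collars, then $p_1\circ\gamma$ is a Morse function. Rotate the parameter $s$ so that its critical points are not critical values of $\sigma_1$. Then $p_1'$ has order at most two, and the last assertion follows.
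\end{proof}

\begin{proof}[Proof of Theorem \ref{finite-dense}]
Only density needs proof. Let $\Phi\subset N$ be the compact set of flat points, and let $\delta\to0$. Take a triangulation of mesh about $\delta$ and of bounded geometry. A regular neighbourhood $U$ of the union of the triangles meeting $\Phi$ has a moderate atlas, with collars disjoint from $\Phi$.

All derivatives of $f$ are negligible on $U$. So each component of $U$ is mapped into a Darboux chart in which $(q,p)$ is negligible. The order is bounded near the collars. By Proposition \ref{bounded-order} we can make $f$ finite on them, by a perturbation as small as we like and without creating flat points. Lemma \ref{filling} then removes all flat points. The order is now bounded on $N$, and Proposition \ref{bounded-order} applies again.
\end{proof}

\section{Finite germs and the Brieskorn lattice}\label{algebra}

Let $f$ be finite at $0$ and of order at least two, and take coordinates as in Lemma \ref{coordinates}. Then $(q_1,q_2)$ has finite codimension in $\OO$. So the partial derivatives of $q$ also generate an ideal of finite codimension, and near $0$ we have
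\begin{equation}\label{loj}
|dq|\geq c\,|(x,y)|^C .
\end{equation}
In particular a finite mapping of a closed surface has only finitely many points of order at least two. At such points formal deformations can be realized.

\begin{Lem}\label{realize}
Let $u\in\OO^n$ and $e\in\OO$ satisfy $de=u\cdot dq$. For small $t$ there are integral mappings $f_t$, tending to $f$ in $C^\infty$ as $t\to0$, with Taylor series $(q,p+tu,z+te)$ at $0$. They equal $f$ outside a given small disc, and have order one on the punctured disc.
\end{Lem}

\begin{proof}
Realize $u$ and $e$ by smooth functions supported in the disc. The error of $(q,p+tu,z+te)$ is $t$ times a fixed form which is flat at $0$. Split it dyadically. The piece on the annulus of radius $2^{-j}$ is uniformly negligible for the scale $\min(2^{-j},1/|\log|t||)$, and $dq$ is appreciable there by (\ref{loj}). Apply Lemma \ref{correct} and (A1), on even and then on odd annuli. The corrections sum to a function which is flat at $0$ and tends to $0$ with $t$. They leave $dq$ appreciable on each annulus.
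\end{proof}

Let $\overline\II$ be the integral closure of $\II$, and put $L=\dim_\R\OO/\overline\II$. Let $\mu$ be the Milnor number of the general combination $q_1$.

\begin{Lem}\label{inequality}
If $n\geq3$, or if $f$ has order at most $3$, then $(n-1)(L-1)>\mu$.
\end{Lem}

\begin{proof}
Complexify. Let $m_1,m_2,\dots$ be the multiplicities of $\II$ at its base points, infinitely near ones included. Here $m_1\geq2$ is the order of $f$, and $m_i\leq m_1$. By Bertini's theorem the curve $q_1=0$ is reduced, has multiplicities $m_i$ at these points, and is resolved by blowing them up. Let $r$ be its number of branches. The formulas of Hoskin--Deligne and of Noether--Milnor \cite{Casas,HS} read
$$
L=\sum_i\frac{m_i(m_i+1)}2,\qquad \mu=\sum_i m_i(m_i-1)-r+1 .
$$
Hence $2(L-1)-\mu=2\sum m_i+r-3>0$, which settles the case $n\geq3$.

Now let $m_1\leq3$. We have
$$
L-1-\mu=\sum_i\frac{m_i(3-m_i)}2+r-2 .
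$$
A term of the sum is $1$ if $m_i\leq2$, and $0$ if $m_i=3$. So the case $r\geq3$ is clear. A last base point of multiplicity $m_i$ gives $m_i$ branches. Thus if $r=2$, some term equals $1$. If $r=1$, the base points form a chain whose last two members have multiplicity one, by the proximity equalities. In every case $L-1-\mu>0$.
\end{proof}

\begin{Prop}\label{lower}
If $(n-1)(L-1)>\mu$, then there are $u,e$ as in Lemma \ref{realize} such that $L(f_t)<L(f)$ at $0$ for small $t\neq0$.
\end{Prop}

\begin{proof}
Let $\Omega^2$ be the module of formal $2$-forms. The formal Brieskorn lattice
$$
H=\Omega^2/(dq_1\wedge d\OO)
$$
is a free module of rank $\mu$ over $\Lambda=\R[[q_1]]$. This is the theorem of Brieskorn and Sebastiani \cite{Brieskorn,Sebastiani}; see also \cite{Schulze} for the formal version. Consider the $\Lambda$-linear mapping
$$
\OO^{n-1}\longrightarrow H,\qquad (u_2,\dots,u_n)\longmapsto\Bigl[\,dq_1\wedge\sum_{i\geq2}u_i\,dq_i\Bigr],
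$$
and let $K$ be its kernel. The partial derivatives of $q_1$ are coprime. So $(u_2,\dots,u_n)\in K$ if and only if $de=\sum_{i=1}^nu_i\,dq_i$ for some $u_1,e\in\OO$.

Since $\Lambda$ is a discrete valuation ring, the submodule $\OO^{n-1}/K$ of $H$ is free of rank at most $\mu$. Therefore
$$
\dim_\R\OO^{n-1}/(K+q_1\OO^{n-1})\leq\mu .
$$
The subspace $(\R+\overline\II)^{n-1}$ contains $q_1\OO^{n-1}$ and has codimension $(n-1)(L-1)>\mu$. So it does not contain $K$. After subtracting constants from $u$ and changing $e$ accordingly, we obtain a solution with $u(0)=0$ and $u_i\notin\overline\II$ for some $i$.

The integral closure of the ideal $(q,p+tu)$ contains that of $(q_1,q_2)$, which is $\overline\II$. Hence it contains $p$, and also $u_i$ if $t\neq0$. So its colength is less than $L$.
\end{proof}

\begin{Lem}\label{isolate}
There are $u,e$ as in Lemma \ref{realize} such that, for small $t\neq0$, the singular point $0$ of $f_t$ is algebraically isolated, or $f_t$ is an immersion there.
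\end{Lem}

\begin{proof}
The series $J=\{q_1,q_2\}$ is non-zero, since $(q_1,q_2)$ has finite codimension. After a linear change of $(q_1,q_2)$ we may assume that $q_1$ is prime to $J$. Let $R$ be the product of the distinct prime factors of $J$, and put $e=JR^2$. Then $J$ divides $de$, so $de=u_1dq_1+u_2dq_2$ with $u_1,u_2\in\OO$ and $u_2=\{q_1,e\}/J$.

Let $G$ be a prime factor of $J$. As $q_1$ is not constant on $G=0$, the prime $G$ does not divide $\{q_1,G\}$. So the operator $\{q_1,\cdot\}$ lowers every positive valuation along $G$ by exactly one. Hence $u_2$ has valuation one, and $\{q_1,u_2\}$ is prime to $G$. For small $t\neq0$ the two minors $J$ and $\{q_1,p_2+tu_2\}$ are therefore coprime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
By Theorem \ref{finite-dense} we may assume that $f$ is finite. At each of the finitely many points of order at least two, apply Lemma \ref{inequality}, Proposition \ref{lower} and Lemma \ref{realize} repeatedly. No new such point appears, and $L$ decreases each time. So after finitely many steps the order is one everywhere. Proposition \ref{order-one} then gives an immersion.

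Double points are removed by the usual general position argument. Move a small disc of $N$ by a transitive finite-dimensional family of local contact, respectively symplectic, transformations, and cut off by Lemma \ref{correct}. Since $2+2<\dim M$, Sard's theorem separates it from any disjoint disc. Openness is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite-sing}]
Start again with a finite mapping. By Lemma \ref{isolate}, make each point of order at least two algebraically isolated. This property survives further small perturbations. As long as such a point has order two or three, we can lower $L$ there by Lemma \ref{inequality} and Proposition \ref{lower}. So we end with finitely many algebraically isolated points of order at least four, and with order one elsewhere.

Apply Proposition \ref{order-one} on the complement of these points, with a perturbation which is flat at them. The mapping is still an immersion on a punctured neighbourhood of each. Its other singular points are open Whitney umbrellas. This proves (2), and hence the density in (1). Openness was noted in \S\ref{framework}.
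\end{proof}

\begin{proof}[Proof of Theorem \ref{givental}]
Having order at most three everywhere is an open condition. So (1) follows from Theorem \ref{finite-sing} (2).

For (2) we may assume that $f$ is as in Theorem \ref{finite-sing} (2). At a point of order at least four take centred coordinates, and consider on the unit disc the integral mappings
$$
\bigl(\rho^{-3}q,\ \rho^{-3}p,\ \rho^{-6}z\bigr)(\rho x,\rho y),\qquad \rho\to0 .
$$
They are immersions outside the centre and tend to $0$ in $C^\infty$. By (A2) they are negligible for some scale. Lemma \ref{filling} replaces them by mappings of order at most two, unchanged near the boundary, which also tend to $0$. Scaling back gives a perturbation of $f$ which tends to $0$ in $C^3$. After doing this at all such points, we apply (1).
\end{proof}

\begin{Rem}
By Theorem \ref{finite-sing}, Lemma \ref{correct} and Proposition \ref{order-one}, Givental's conjecture in the $C^\infty$ topology would follow from a local statement: every algebraically isolated singular germ of order at least four has a representative which is a $C^\infty$ limit of integral mappings of order one. The count in Proposition \ref{lower} does not decide this. If $n=2$ and $\overline\II$ is the fourth power of the maximal ideal, then $L-1=\mu=9$. We leave this case, and the more degenerate ones, open.
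\end{Rem}

\end{document}
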